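\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Perv}{\mathbb{P}\mathrm{erv}}
\newcommand{\mPerv}{\mu\mathrm{Perv}}
\newcommand{\mRH}{\mu\mathrm{RH}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Cont}{\mathrm{Cont}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}

\title[Gluing the microlocal Riemann-Hilbert correspondence]{Gluing the microlocal Riemann-Hilbert correspondence \\ along Legendrians}
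\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C\^ot\'e, Kuo, Nadler and Shende proved that perverse microsheaves on a complex contact manifold are equivalent to Kashiwara's regular holonomic microdifferential modules. Their proof compares the kernels which glue the two sides. We give a shorter proof, in which the local equivalences are glued by evaluating them on objects with smooth support.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a complex manifold $X$, the Riemann-Hilbert correspondence identifies regular holonomic $\cD$-modules with perverse sheaves \cite{K84, Meb}. Each side can be localized over the projectivized cotangent bundle $\P^*X$. The $\cD$-modules become modules over the ring $\cE_X$ of microdifferential operators \cite{SKK, KK}, and the sheaves become microsheaves \cite{KS, W04}. Andronikof and Waschkies showed that the correspondence survives this localization \cite{A-RH, W05}.

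Both localized categories make sense on any complex contact manifold $V$. Kashiwara constructed a stack $\Reg_V = \cE_V\text{-}\mathfrak{M}\mathrm{od}_{rh}$ of regular holonomic modules, and asked for its topological counterpart \cite{K96}. C\^ot\'e, Kuo, Nadler and Shende defined the stack $\Perv_V$ of perverse microsheaves \cite{CKNS1}, using the high codimensional embeddings of \cite{Sh, NS}. They then proved that the two stacks are canonically equivalent \cite[Theorem 1.1]{CKNS2}. We give a new proof of their theorem, in the following form.

\begin{theorem}[\ref{thm:main}]\label{thm:intro}
For every complex contact manifold $V$ there is an equivalence of stacks
$$\mRH_V : \Perv_V \xrightarrow{\sim} \Reg_V .$$
It is natural in $V$, and for $V = \P^*X$ it is identified, naturally in $X$, with the correspondence of Andronikof and Waschkies twisted by half-forms. These data are unique up to unique isomorphism.
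\end{theorem}

The proof in \cite{CKNS2} develops a calculus of twisted microsheaf kernels, and converts Maslov data into a coherent system of such kernels. It shows that this system is Verdier self-dual, turns it into an algebroid by Morita theory, and recognizes that algebroid by Polesello's criterion \cite{P}. We need none of these steps, and use no result of \cite{CKNS2}. Apart from the definitions, the local correspondence and classical microlocal analysis, our input is that on either side the objects supported on a smooth Legendrian are twisted local systems.

\vspace{2mm}

Here is the strategy. A Darboux chart gives a local equivalence $R_F$, which depends only on the Legendrian foliation $F$ by the fibers of the chart. We must find isomorphisms $R_F \to R_{F'}$ satisfying the cocycle condition. In Section \ref{sec:chart} we show that some isomorphism $\theta$ exists locally; no coherence is asked of it. In Section \ref{sec:rigid} we evaluate $\theta$ on the objects supported on a Legendrian through a point $p$. This gives an element $\theta(p)$ of a fixed abelian group. It does not depend on the Legendrian, and the function $p \mapsto \theta(p)$ determines $\theta$. In Section \ref{sec:global} we arrange that this function is $1$, and the cocycle condition follows.

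We never compute a sign or a Maslov index. Each possible discrepancy is the value of a character on a germ of a contactomorphism, and it vanishes because that germ is a commutator. The necessary geometry is proved in Appendix \ref{app}, which can be read first.

Several ideas are borrowed. Realizing the transport of microsheaves by a family of kernels comes from \cite[Section 3]{CKNS2}, where the kernels are those of \cite{GKS}. We use constant sheaves on hypersurfaces instead, through the classical factorization of a contact transformation into two generic ones \cite{SKK, KS}. Objects with smooth support already figure in Kashiwara's paper \cite{K96} and in Waschkies' account of the gluing problem \cite{W-note}. Our commutators come from the linearization of contractions due to Koenigs, Poincar\'e and Sternberg \cite{St}.

\vspace{2mm} {\bf Notation and conventions.} Coefficients are in $\C$. We write $\dim V = 2n+1$. The symplectization is the $\C^\times$-bundle $\pi : \tilde V \to V$, and $\tilde U = \pi^{-1}(U)$ for any subset $U$. Functors between stacks are morphisms of stacks. A construction is \emph{natural} if it commutes with open embeddings, through isomorphisms compatible with composition.

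A \emph{Legendrian} is a smooth complex Legendrian submanifold, and a \emph{foliation} is a holomorphic foliation by Legendrians. Two of these are \emph{transverse} at $p$ if their tangent spaces are complementary in the contact hyperplane. Every Lagrangian plane in that hyperplane is tangent to a Legendrian, so finitely many Legendrians and foliations always have a common transverse Legendrian at $p$. We write $\Cont_p$ for the group of germs of contactomorphisms fixing $p$. For a Legendrian $\Lambda \ni p$, the subgroup $N_\Lambda \subset \Cont_p$ consists of the germs whose lift to $\tilde V$ fixes $\tilde\Lambda$ pointwise.

The local model is $J = \C^n_x \times \C^n_y \times \C_t$ with contact form $dt - y\,dx$. It is an open subset of $\P^*\C^{n+1}$, and $F_0$ is its foliation by the fibers of $\rho = (x,t)$. For $0 \le k \le n$ we put
$$\Lambda_k = \{ t = x_1 = \dots = x_k = y_{k+1} = \dots = y_n = 0\}.$$
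If $n = 0$ then $V = \P^*V$ and there is nothing to glue, so we assume $n \ge 1$.

\section{Perverse microsheaves and microdifferential modules}

This section states the results which we take from the literature.

\subsection{Microsheaves}

To a co-oriented real contact manifold with a Maslov datum, \cite{Sh} and \cite[Theorem 1.1]{NS} attach a sheaf of stable categories $\mu sh$, functorially in the pair. We use two features of the construction; see \cite[Sections 6 and 11]{NS} and \cite[Section 4]{CKNS1}.

\begin{itemize}
\item[(S1)] A path of Maslov data induces an equivalence, and a loop acts by tensoring with a shifted local system of rank one. The fibers of a cosphere bundle $S^*M$ define a Maslov datum $\phi$, for which $\mu sh$ is the usual microlocalization of sheaves on $M$.
\item[(S2)] Let $g_s : \Omega \to S^*M$, for $s$ in an interval $I$, be a smooth family of open contact embeddings, with homogeneous lifts $\tilde g_s$. Its \emph{movie} consists of the covectors
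$$\big(\tilde g_s(q),\ s,\ -\lambda_M(\partial_s \tilde g_s(q))\big) \in T^*M \times T^*I,$$
where $\lambda_M$ is the Liouville form. On microsheaves supported in the movie, restriction to each $M \times \{s\}$ is an equivalence. The equivalence attached to the path $g_s^*\phi$ is the resulting parallel transport.
\end{itemize}
Item (S2) is how the construction compares two embeddings. It first embeds $M$ in some $\R^N$, but here this only replaces sheaves by their extensions by zero.

If $V$ is a complex contact manifold, then $\tilde V/\R_+$ has a canonical Maslov datum. The stack $\Perv_V$ is the heart of a $t$-structure on the pushforward to $V$ of the complex constructible microsheaves with perfect microstalks \cite[Theorems 1.1 and 1.5]{CKNS1}. It is natural in $V$. For $V = \P^*X$, a square root of the canonical bundle $\Omega_X$ determines a path from the canonical Maslov datum to $\phi$ \cite[Proposition 3.10]{CKNS1}. This identifies $\Perv_V$ with the stack $\mPerv_X$ of \cite{W04}, and the automorphism $-1$ of the square root acts on the identification by $-1$ \cite{G, CKNS1}.

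\subsection{Microdifferential modules}

The stack $\Reg_V$ is also natural in $V$; this is evident from its description in \cite[Section 2]{DK}. For $V = \P^*X$ it consists of modules over $\Omega_X^{1/2} \otimes \cE_X \otimes \Omega_X^{-1/2}$. A square root of $\Omega_X$ therefore identifies it with regular holonomic $\cE_X$-modules, and again $-1$ acts by $-1$.

A \emph{quantization} of a contactomorphism is a filtered isomorphism of rings of microdifferential operators which induces it on principal symbols. We use the following classical facts near $0 \in J$, writing $\cE = \cE_{\C^{n+1}}$ and $\partial_i = \partial_{x_i}$.

\begin{itemize}
\item[(E1)] A contactomorphism acts on $\Reg$ locally through one of its quantizations. A quantization of the identity is locally $\Ad(P\partial_t^\mu)$, with $P \in \cE$ invertible and $\mu \in \C$. See \cite{K96} and \cite[Section 5]{PS}.
\item[(E2)] A regular holonomic module supported on $\Lambda_0$ is locally a finite sum of modules
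$$\cM_{\lambda,m} = \cE/\cE\big(\partial_1, \dots, \partial_n, (t\partial_t - \lambda)^m\big),$$
and $\cM_{\lambda,1} \cong \cM_{\lambda',1}$ only if $\lambda - \lambda' \in \Z$. By the division theorem, each germ of $\cM_{\lambda,m}$ is uniquely $\sum_{j<m} P_j(x,\partial_t)(t\partial_t)^j v$, where $v$ is the generator. See \cite[Chapter II]{SKK} and \cite[Chapter I]{KK}.
\item[(E3)] The support of a nonzero coherent module is involutive, so has dimension at least $n$ \cite[Chapter II]{SKK}.
\end{itemize}

\subsection{The local correspondence}

\begin{theorem}[{\cite{A-temp, A-RH}, \cite[Theorem 3.6.5, Corollary 3.4.3]{W05}}]\label{thm:local}
There is an equivalence $\mRH$ from $\mPerv_X$ to regular holonomic $\cE_X$-modules, natural in $X$.

Let $\dim X = n+1$, and let $Z \subset X \times X$ be a closed smooth hypersurface whose projectivized conormal bundle is the graph of a contactomorphism $\chi$ between open subsets of $\P^*X$. Then $\Phi_Z(S) = p_{2!}(\C_Z[n] \otimes p_1^*S)$ induces an equivalence of $\mPerv_X$ covering $\chi$. Locally on $\P^*X$ there is an isomorphism $\mRH \circ \Phi_Z \cong Q \circ \mRH$, where $Q$ is induced by a quantization of $\chi$.
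\end{theorem}

\begin{remark}
The functor of \cite{W05} is contravariant, and we have composed it with the duality of holonomic modules. This only conjugates the quantization by the formal adjoint. Our proof applies without change to the contravariant functor.
\end{remark}

Since $-1$ acts in the same way on both sides, $\mRH$ defines an equivalence $\Perv_{\P^*X} \to \Reg_{\P^*X}$ which requires no square root of $\Omega_X$. This is the twisted correspondence of Theorem \ref{thm:intro}.

Let $F$ be a foliation of an open set $U \subset V$, with local leaf space $X$. Projecting the contact hyperplanes to $X$ identifies $U$ locally with an open subset of $\P^*X$. We thus obtain an equivalence
$$R_F : \Perv_U \xrightarrow{\sim} \Reg_U,$$
natural in the pair $(U,F)$. As an equivalence of stacks, it preserves supports.

\subsection{Objects with smooth support}

For a Legendrian $\Lambda$, let $\Perv_\Lambda$ and $\Reg_\Lambda$ be the stacks of objects supported on $\Lambda$. Let $\Loc_\Lambda$ be the pushforward to $\Lambda$ of the stack of finite rank local systems on $\tilde\Lambda$, twisted by the square roots of $\Omega_\Lambda$. It depends only on the $\C^\times$-bundle $\tilde\Lambda \to \Lambda$.

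\begin{theorem}[{\cite[Corollary 1.2]{CKNS1}; \cite[Proposition 4]{K96}, \cite[Corollary 6.4]{DS}}]\label{thm:smooth}
There are equivalences $\Perv_\Lambda \simeq \Loc_\Lambda$ and $\Reg_\Lambda \simeq \Loc_\Lambda$, natural in the pair $(V,\Lambda)$.
\end{theorem}

We recall why they are natural. The first is given by a homotopy of Maslov data built from tangent bundles and a spin structure on $\tilde\Lambda$. The second is $\cM \mapsto \mathcal{H}om_{\cE}(\mathcal{L}, \cE^{\R} \otimes_{\cE} \cM)$. Here $\cE^\R$ is the ring of microlocal operators, and $\mathcal{L}$ is the simple module of order zero, rigidified by its symbol map to half-forms on $\tilde\Lambda$. That map is characterized by principal and subprincipal symbols, which Kashiwara's gluing preserves \cite[Sections 4 and 6]{DS}.

In particular, the action of $N_\Lambda$ on $\Perv_\Lambda$ and on $\Reg_\Lambda$ is canonically trivial. We do not assume that $R_F$ is compatible with the equivalences of Theorem \ref{thm:smooth}.

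Let $A$ be the group of automorphisms of the identity functor of the category of finite dimensional representations of $\Z = \pi_1(\C^\times)$. It is abelian. Over a ball in $\Lambda$, monodromy along the fibers of $\pi$ identifies $\Loc_\Lambda$ with this category. Hence an automorphism of any equivalence with target $\Reg_\Lambda$ is the same as a locally constant function $\Lambda \to A$. This identification is invariant under contactomorphisms.

\section{Change of Darboux chart}\label{sec:chart}

This is the only section in which we use integral transforms.

\begin{proposition}\label{prop:exists}
If $F, F'$ are foliations near $p$, then $R_F \cong R_{F'}$ on a neighborhood of $p$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:normal}(a,b) we may assume that $p = 0 \in J$, $F = F_0$ and $F' = gF_0$, with $g \in N_{\Lambda_0}$. Put $X = \C^{n+1}$ and use the trivial square root of $\Omega_X$. Write $g_P$ and $g_E$ for the actions of $g$ on $\Perv_J$ and $\Reg_J$ near $0$. By the naturality of $R_F$, we must show that
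$$\mRH \circ g_P \cong g_E \circ \mRH .$$

Lemma \ref{lem:comm}(a) gives a smooth family $g_s \in N_{\Lambda_0}$ with $g_0 = \id$ and $g_1 = g$. Let $s$ range over a bounded open interval $I \supset [0,1]$; all neighborhoods below can be chosen uniformly in $s$. Let $T$ be the parallel transport (S2) from $s=0$ to $s=1$.

\emph{Step 1: $g_P \cong T$.} Both functors are attached to paths of Maslov data between $\phi$ and $g^*\phi$; for $g_P$ the path passes through the canonical datum. By (S1), $g_P \cong L \otimes T$ for a shifted rank one local system $L$ on $\tilde U$, where $U$ is a small ball around $0$.

Let $H = \{t = 0\} \subset X$, with projectivized conormal bundle $\Lambda_0$. Every $g_s$ fixes $\tilde\Lambda_0$ pointwise, so the microsheaf $\C_{H \times I}[n]$ is supported in the movie. Thus $T$ fixes $\C_H[n]$ up to isomorphism. So does $g_P$, by Theorem \ref{thm:smooth}. Therefore $L$ is trivial on $\pi^{-1}(0)$, and hence on $\tilde U$.

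\emph{Step 2: kernels for $T$.} The Legendre transformation $\ell(x,y,t) = (y,-x,t - x \cdot y)$ carries $\Lambda_n$, the leaf of $F_0$ through $0$, to $\Lambda_0$. So does $\chi_s = g_s\ell$. As $\Lambda_0$ is transverse to $F_0$, the map $(\rho, \rho\chi_s)$ embeds a neighborhood of $0$ as a hypersurface in $X \times X$. For a small ball $D \subset X$, its intersection $Z_s$ with $D \times D$ is closed in $D \times D$. The graph of $\chi_s$ defines a Legendrian in $\P^*(D \times D)$ projecting isomorphically to $Z_s$, so it is the projectivized conormal bundle of $Z_s$.

Put $Z = \bigcup_s Z_s \times \{s\} \subset D \times (D \times I)$, and let $\Phi_Z$ be the transform with kernel $\C_Z[n]$. After shrinking $U$, the part of $T^*_Z(D \times D \times I)$ lying over $\tilde U \times T^*I$ projects there by a closed embedding, with image the movie. In particular this projection is proper. By \cite[Proposition 7.1.2]{KS}, for a sheaf $S$ on $D$, the microsupport of $\Phi_Z(S)$ in $\tilde U \times T^*I$ lies in the part of the movie swept out by the sets $\tilde\chi_s(ss(S))$. So $\Phi_Z$ descends to a functor from microsheaves to microsheaves supported in the movie. By base change, its restriction to time $s$ is $\Phi_{Z_s}$. Hence $T \circ \Phi_{Z_0} \cong \Phi_{Z_1}$.

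\emph{Step 3: comparison with $g_E$.} By the first two steps and Theorem \ref{thm:local}, we have $\mRH \circ g_P \cong Q \circ \mRH$, where $Q$ is induced by a quantization of $\chi_1\chi_0^{-1} = g$. Inner automorphisms of a ring induce functors isomorphic to the identity. So by (E1), $g_E^{-1}Q$ is isomorphic to the twist by $\Ad(\partial_t^\mu)$ for some $\mu$.

By Theorem \ref{thm:smooth}, both $g_P$ and $g_E$ fix the isomorphism class of each object supported on $\Lambda_0$. The same then holds for $Q$, and for $g_E^{-1}Q$. But $\Ad(\partial_t^\mu)$ fixes each $\partial_i$ and sends $t\partial_t$ to $t\partial_t + \mu$. By (E2) we get $\mu \in \Z$. Then $\Ad(\partial_t^\mu)$ is inner, and $Q \cong g_E$.
\end{proof}

\section{Evaluation on Legendrians}\label{sec:rigid}

\subsection{Automorphisms of the identity}

Two isomorphisms $R_F \to R_{F'}$ over $U$ differ by an automorphism $\alpha$ of the identity functor of $\Reg_U$. For a Legendrian germ $\Lambda$ at $p$, restricting $\alpha$ to $\Reg_\Lambda$ gives an element $\alpha(\Lambda,p) \in A$.

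\begin{proposition}\label{prop:center}
The element $\alpha(p) = \alpha(\Lambda,p)$ does not depend on $\Lambda$. If $\alpha(p) = 1$ for all $p \in U$, then $\alpha = \id$.
\end{proposition}

\begin{proof}
Take $p = 0 \in J$, and regard $e_\Lambda : \alpha \mapsto \alpha(\Lambda,p)$ as a homomorphism on the group of germs at $p$ of such automorphisms. We first show that $\ker e_{\Lambda_1} \subset \ker e_{\Lambda_0}$. In the variable $x_1$ there is an exact sequence
$$0 \to \cD/\cD\partial_1 \xrightarrow{\,\cdot x_1\,} \cD/\cD\partial_1x_1 \to \cD/\cD x_1 \to 0 .$$
Exterior products are exact and $\cE$ is flat over $\cD$. So we obtain an exact sequence of regular holonomic modules
$$0 \to \cM_{\lambda,m} \to \cN \to \cN' \to 0, \qquad \cN = \cE/\cE\big(\partial_1x_1, \partial_2, \dots, \partial_n, (t\partial_t-\lambda)^m\big),$$
with $\cN'$ supported on $\Lambda_1$.

Suppose $e_{\Lambda_1}(\alpha) = 1$. Then $\alpha - \id$ vanishes on $\cN'$, so it sends the generator of $\cN$ to a germ of $\cM_{\lambda,m}$ killed by $\partial_1x_1$. In the description (E2), this operator acts by $P_j \mapsto \partial(x_1P_j)/\partial x_1$. It multiplies the coefficient of $x_1^k$ by $k+1$, so it is injective. Hence $\alpha - \id$ vanishes on $\cN$, and therefore on its submodule $\cM_{\lambda,m}$. By (E2), $e_{\Lambda_0}(\alpha) = 1$.

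A partial Legendre transformation and a permutation of coordinates identify $(\Lambda_{k-1},\Lambda_k)$ with $(\Lambda_0,\Lambda_1)$. It follows that $\ker e_{\Lambda_n} \subset \ker e_{\Lambda_0}$. Now $\Cont_p$ is transitive on ordered transverse pairs $(\Lambda,\Sigma)$, by Lemma \ref{lem:normal}(c). So $e_\Lambda$ and $e_\Sigma$ have the same kernel and the same image $A_p \subset A$, and $e_\Sigma = \sigma \circ e_\Lambda$ for an automorphism $\sigma$ of $A_p$ independent of the pair. Three pairwise transverse Legendrians give $\sigma^2 = \sigma$, so $\sigma = \id$. Any two Legendrians have a common transverse one, and the first claim follows.

For the second, let $\cM$ be any local object of $\Reg_U$. The endomorphism $\alpha - \id$ of $\cM$ vanishes near each smooth point of the support. Its image is thus a coherent module with support of dimension less than $n$, and is zero by (E3).
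\end{proof}

We keep the notation $A_p \subset A$ for the subgroup of all values $\alpha(p)$.

\subsection{Comparison along a Legendrian}

\begin{lemma}\label{lem:kappa}
For foliations $F, F'$ transverse to a Legendrian $\Lambda$, there is an isomorphism
$$\kappa^\Lambda_{F'F} : R_F|_{\Perv_\Lambda} \xrightarrow{\sim} R_{F'}|_{\Perv_\Lambda},$$
natural in $(V,\Lambda,F,F')$ and satisfying $\kappa^\Lambda_{F''F'}\,\kappa^\Lambda_{F'F} = \kappa^\Lambda_{F''F}$.
\end{lemma}

\begin{proof}
Near $p \in \Lambda$, Lemma \ref{lem:normal}(b) provides $g \in N_\Lambda$ with $gF = F'$. By naturality, $g$ conjugates $R_F$ to $R_{F'}$. Its actions on $\Perv_\Lambda$ and $\Reg_\Lambda$ are canonically trivial. We obtain an isomorphism $\kappa_g$ between the two restricted functors, with $\kappa_{g'g} = \kappa_{g'}\kappa_g$. It suffices to show that $\kappa_g$ is independent of $g$, for then these isomorphisms glue along $\Lambda$ and have the stated properties.

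Take $(F,\Lambda) = (F_0,\Lambda_0)$, and let $K \subset N_\Lambda$ be the stabilizer of $F$. Then $g \mapsto \kappa_g$ is a homomorphism $K \to A$. By naturality, it is invariant under conjugation by germs preserving $F$ and $\Lambda$. Lemma \ref{lem:comm}(a) writes each $g \in K$ as $(\delta^{-1}k^{-1}\delta)k$, where $k \in K$ and $\delta$ is such a germ. Hence $\kappa_g = \kappa_k^{-1}\kappa_k = 1$.
\end{proof}

\subsection{Independence of the Legendrian}

Let $\theta : R_F \to R_{F'}$ be an isomorphism over $U$. For a Legendrian $\Lambda$ transverse to $F$ and $F'$, the automorphism $(\kappa^\Lambda_{F'F})^{-1} \circ \theta$ of $R_F|_{\Perv_\Lambda}$ is a locally constant function $p \mapsto \theta(\Lambda,p) \in A$ on $\Lambda$.

\begin{proposition}\label{prop:value}
The element $\theta(p) = \theta(\Lambda,p)$ does not depend on $\Lambda$, and is a locally constant function of $p \in U$.
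\end{proposition}

\begin{proof}
\emph{Step 1: $\theta(\Lambda,p)$ depends only on $p$ and $T_p\Lambda$.} For any germs of foliations $F_1,F_2$ transverse to Legendrians $\Lambda,\Sigma$ at $p$, choose $\eta : R_{F_1} \xrightarrow{\sim} R_{F_2}$ by Proposition \ref{prop:exists}, and put
$$c(F_1,F_2;\Lambda,\Sigma) = \eta(\Lambda,p)\,\eta(\Sigma,p)^{-1}.$$
By Proposition \ref{prop:center}, this ratio does not depend on $\eta$. It is therefore invariant under $\Cont_p$. For fixed $\Lambda$ and $\Sigma$, it satisfies $c(F_1,F_3) = c(F_1,F_2)\,c(F_2,F_3)$.

Let $\Lambda'$ be tangent to $\Lambda$ at $p$, and choose $\Sigma$ transverse to $\Lambda$, $F$ and $F'$. Lemma \ref{lem:normal}(d) gives germs $u, u'$ with derivative the identity, which preserve $\Sigma$ and carry $\Lambda$ to $\Lambda'$, and such that $uF = F$ and $u'F' = F'$. Put $w = u^{-1}u'$. Applying $u^{-1}$, we find
$$c(F,F';\Lambda',\Sigma) = c(F,wF';\Lambda,\Sigma) = c(F,F';\Lambda,\Sigma)\; c(F',wF';\Lambda,\Sigma).$$
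The two properties of $c$ show that $h \mapsto c(F',hF';\Lambda,\Sigma)$ is a homomorphism from the stabilizer of $(\Lambda,\Sigma)$ to $A$. The germ $w$ lies in this stabilizer and $dw_p = \id$. By Lemmas \ref{lem:normal}(c) and \ref{lem:comm}(b), it is a commutator there. So the last factor above is $1$, and $\theta(\Lambda',p) = \theta(\Lambda,p)$.

\emph{Step 2: interpolation.} Work in a chart where $F = F_0$. A point of $J$ together with a Lagrangian plane transverse to $F_0$ is the $2$-jet of a function on $\C^n$. Let $O$ be the open set of $2$-jets over $U$ whose plane is also transverse to $F'$. By Step 1, $\theta$ defines a function $O \to A$. For each holomorphic $f$, this function is locally constant along the section $j^2f$, since $j^1f$ is a Legendrian.

Let $j^2_af \in O$, with $f$ a polynomial. Choose $b \ne a$ so close to $a$ that $j^2f$ maps the segment $[a,b]$ into $O$. Choose an affine function $l$ with $l(b) = 0 \ne l(a)$. Every $2$-jet near $j^2_af$ has the form $j^2_{a'}h$, where $a'$ is near $a$ and $h = f + l^3r$ for a small polynomial $r$ of degree at most $2$. Then $j^2h$ maps $[a',b]$ into $O$, and $j^2_bh = j^2_bf$. Therefore
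$$\theta(j^2_{a'}h) = \theta(j^2_bh) = \theta(j^2_bf) = \theta(j^2_af).$$
So $\theta$ is locally constant on $O$. Each fiber of the open map $O \to U$ is a nonempty Zariski open set of complex symmetric matrices, and is thus connected. Hence $\theta$ descends to a locally constant function on $U$.
\end{proof}

Evaluating on a Legendrian transverse to three foliations, we see that $(\theta' \circ \theta)(p) = \theta'(p)\,\theta(p)$ for composable isomorphisms.

\section{The global correspondence}\label{sec:global}

\begin{proposition}\label{prop:normalized}
For any foliations $F,F'$ of $U$, there is a unique isomorphism $\theta_{F'F} : R_F \to R_{F'}$ with $\theta_{F'F}(p) = 1$ for all $p \in U$.
\end{proposition}

\begin{proof}
Uniqueness follows from Proposition \ref{prop:center}, so existence is a local question. Choose any $\theta$ near $p$, by Proposition \ref{prop:exists}. The class of $\theta(p)$ in $A/A_p$ depends only on the germs of $F$ and $F'$. It is invariant under $\Cont_p$ and multiplicative, so it is trivial by Corollary \ref{cor:cocycle}. After composing $\theta$ with an automorphism of the identity, we therefore have $\theta(p) = 1$. By Proposition \ref{prop:value}, the value is then $1$ throughout a neighborhood of $p$.
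\end{proof}

\begin{theorem}\label{thm:main}
There are equivalences $\mRH_V : \Perv_V \to \Reg_V$, natural in $V$, together with isomorphisms $\eta_F : \mRH_V|_U \to R_F$, natural in the foliated open set $(U,F)$. These data are unique up to unique isomorphism.
\end{theorem}

\begin{proof}
The foliated open sets cover $V$. On triple overlaps, $\theta_{F''F'} \circ \theta_{F'F}$ has value $1$ everywhere, so it equals $\theta_{F''F}$. Since $\Reg_V$ is a stack, the functors $R_F$ glue to a functor $\mRH_V$ equipped with isomorphisms $\eta_F$. It is an equivalence because it is one locally. It is natural because the $R_F$ and the $\theta_{F'F}$ are.

Suppose $(R'_V, \eta'_F)$ are other such data. The value at $p$ of $\eta'_{F'} \circ (\eta'_F)^{-1}$ is an invariant, multiplicative function of $(F,F')$, so it is $1$ by Corollary \ref{cor:cocycle}. Thus $\eta'_{F'} \circ (\eta'_F)^{-1} = \theta_{F'F}$. The isomorphisms $\eta_F^{-1} \circ \eta'_F$ therefore glue, to the unique isomorphism $R'_V \to \mRH_V$ compatible with the data.
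\end{proof}

Every foliation is locally the foliation of some $\P^*X$ by its fibers. So giving the $\eta_F$ is the same as identifying $\mRH_{\P^*X}$ with the twisted local correspondence, naturally in $X$. This proves Theorem \ref{thm:intro}.

\appendix

\section{Recollections from complex contact geometry}\label{app}

All Legendrians and foliations here are germs at a point $p$. A biholomorphism of the $(x,t)$-space lifts to a contactomorphism preserving $F_0$, called a point transformation.

\begin{lemma}\label{lem:normal}
\
\begin{itemize}
\item[(a)] A transverse pair $(F,\Lambda)$ is isomorphic to $(F_0,\Lambda_0)$.
\item[(b)] If $F$ and $F'$ are transverse to $\Lambda$, then $F' = gF$ for some $g \in N_\Lambda$.
\item[(c)] An ordered transverse pair of Legendrians is isomorphic to $(\Lambda_0,\Lambda_n)$.
\item[(d)] Let $F,\Sigma,\Lambda$ be pairwise transverse, and let $T_p\Lambda' = T_p\Lambda$. Then some $u \in \Cont_p$ with $du_p = \id$ preserves $F$ and $\Sigma$ and carries $\Lambda$ to $\Lambda'$.
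\end{itemize}
\end{lemma}

\begin{proof}
(a) The Legendrian $\Lambda$ is the conormal bundle of a smooth hypersurface in the leaf space of $F$. Choose coordinates in which this hypersurface is $t = 0$.

(b) By (a), we may take $(F,\Lambda) = (F_0,\Lambda_0)$, and some $h \in \Cont_p$ preserves $\Lambda$ and carries $F$ to $F'$. The automorphism of the $\C^\times$-bundle $\tilde\Lambda$ induced by $h$ is also induced by a point transformation $e : (x,t) \mapsto (\varphi(x), a(x)t)$. Take $g = he^{-1}$.

(c) Given $(\Sigma,\Lambda)$, choose $F$ transverse to both, and apply (a) to $(F,\Sigma)$. Then $\Lambda = j^1f$, where $f(0) = 0$ and $0$ is a nondegenerate critical point. By the holomorphic Morse lemma, we may take $f = \sum x_i^2$. So all ordered transverse pairs are isomorphic.

(d) Again apply (a) to $(F,\Sigma)$. Then $\Lambda = j^1f$ and $\Lambda' = j^1h$, where $f$ and $h$ have the same nondegenerate quadratic leading term. The Morse lemma gives $\varphi$, tangent to the identity, with $h \circ \varphi = f$. Take for $u$ the point transformation $(x,t) \mapsto (\varphi(x),t)$.
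\end{proof}

\begin{lemma}\label{lem:comm}
Let $g \in \Cont_0$ be a germ at $0 \in J$, and suppose that either
\begin{itemize}
\item[(a)] $g \in N_{\Lambda_0}$ and $\delta_s(x,y,t) = (x,sy,st)$, or
\item[(b)] $dg_0 = \id$ and $\delta_s(x,y,t) = (sx,sy,s^2t)$.
\end{itemize}
Then the family $g_s = \delta_s^{-1}g\delta_s$ extends holomorphically to $s = 0$, where it is the identity. Moreover $g = \delta^{-1}k^{-1}\delta k$, where $\delta = \delta_{1/2}$, and $k \in \Cont_0$ preserves whichever of $F_0,\Lambda_0,\Lambda_n$ are preserved by $g$. In case (a), $k$ and all the $g_s$ lie in $N_{\Lambda_0}$.
\end{lemma}

\begin{proof}
In case (a) we have $g = (x + O_1,\ O_1,\ t + O_2)$, where $O_j$ denotes terms of order at least $j$ in $(y,t)$. So $g_s$ extends to $s=0$, with limit of the form $(x,y',t)$. In case (b), Taylor expansion shows that $g_s$ extends, with limit $(x,y,t + q(x,y))$ for a quadratic form $q$. In either case the limit pulls back $dt - y\,dx$ to a multiple of itself, which forces it to be the identity.

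Thus $g_s - \id$ and its first derivatives are $O(|s|)$ on a fixed neighborhood of $0$. All the $g_s$ fix $0$, and $\sum 2^{-m} < \infty$. Hence the germs
$$k_m = \delta^{-m}(\delta g)^m = g_{2^{1-m}} \circ \dots \circ g_{1/2} \circ g_1$$
converge uniformly near $0$ to a germ $k$ with invertible derivative. Since $k_m\delta g = \delta k_{m+1}$, we have $k\delta g = \delta k$, which is the required formula.

Finally, the $\delta_s$ are contactomorphisms which preserve $F_0,\Lambda_0,\Lambda_n$ and normalize $N_{\Lambda_0}$. So the remaining assertions hold for the $g_s$ and the $k_m$. They pass to the limit $k$, as does the contact condition.
\end{proof}

\begin{corollary}\label{cor:cocycle}
Let $c(F,F')$ be a function of two foliation germs at $p$, with values in an abelian group. If $c$ is invariant under $\Cont_p$ and $c(F,F'') = c(F,F')\,c(F',F'')$, then $c = 1$.
\end{corollary}

\begin{proof}
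The map $g \mapsto c(F,gF)$ is a homomorphism on $\Cont_p$, because
$$c(F,ghF) = c(F,gF)\,c(gF,ghF) = c(F,gF)\,c(F,hF).$$
By Lemmas \ref{lem:normal}(a,b) and \ref{lem:comm}(a), every $F'$ is $gF$ for some commutator $g$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A-temp} E. Andronikof, \emph{Microlocalisation temp\'er\'ee}, M\'em. Soc. Math. France 57 (1994).

\bibitem{A-RH} E. Andronikof, \emph{A microlocal version of the Riemann-Hilbert correspondence}, Topol. Methods Nonlinear Anal. 4 (1994), 417--425.

\bibitem{CKNS1} L. C\^ot\'e, C. Kuo, D. Nadler and V. Shende, \emph{Perverse microsheaves}, arXiv:2209.12998. Numbering follows the version with an appendix by S. Devalapurkar.

\bibitem{CKNS2} L. C\^ot\'e, C. Kuo, D. Nadler and V. Shende, \emph{The microlocal Riemann-Hilbert correspondence for complex contact manifolds}, arXiv:2406.16222.

\bibitem{DK} A. D'Agnolo and M. Kashiwara, \emph{A note on quantization of complex symplectic manifolds}, arXiv:1006.0306.

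\bibitem{DS} A. D'Agnolo and P. Schapira, \emph{Quantization of complex Lagrangian submanifolds}, Adv. Math. 213 (2007), 358--379.

\bibitem{G} S. Guillermou, \emph{Quantization of conic Lagrangian submanifolds of cotangent bundles}, arXiv:1212.5818.

\bibitem{GKS} S. Guillermou, M. Kashiwara and P. Schapira, \emph{Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems}, Duke Math. J. 161 (2012), 201--245.

\bibitem{K84} M. Kashiwara, \emph{The Riemann-Hilbert problem for holonomic systems}, Publ. RIMS 20 (1984), 319--365.

\bibitem{K96} M. Kashiwara, \emph{Quantization of contact manifolds}, Publ. RIMS 32 (1996), 1--7.

\bibitem{KK} M. Kashiwara and T. Kawai, \emph{On holonomic systems of microdifferential equations III}, Publ. RIMS 17 (1981), 813--979.

\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

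\bibitem{Meb} Z. Mebkhout, \emph{Une autre \'equivalence de cat\'egories}, Compositio Math. 51 (1984), 63--88.

\bibitem{NS} D. Nadler and V. Shende, \emph{Sheaf quantization in Weinstein symplectic manifolds}, arXiv:2007.10154.

\bibitem{P} P. Polesello, \emph{Uniqueness of quantization of complex contact manifolds}, arXiv:math/0512501.

\bibitem{PS} P. Polesello and P. Schapira, \emph{Stacks of quantization-deformation modules on complex symplectic manifolds}, Int. Math. Res. Not. (2004), 2637--2664.

\bibitem{SKK} M. Sato, T. Kawai and M. Kashiwara, \emph{Microfunctions and pseudo-differential equations}, Lecture Notes in Math. 287, Springer, 1973, 265--529.

\bibitem{Sh} V. Shende, \emph{Microlocal category for Weinstein manifolds via the h-principle}, Publ. RIMS 57 (2021), 1041--1048.

\bibitem{St} S. Sternberg, \emph{Local contractions and a theorem of Poincar\'e}, Amer. J. Math. 79 (1957), 809--824.

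\bibitem{W04} I. Waschkies, \emph{The stack of microlocal perverse sheaves}, Bull. Soc. Math. France 132 (2004), 397--462.

\bibitem{W-note} I. Waschkies, \emph{The microlocal Riemann-Hilbert problem on a complex contact manifold}, RIMS K\^oky\^uroku 1397 (2004).

\bibitem{W05} I. Waschkies, \emph{Microlocal Riemann-Hilbert correspondence}, Publ. RIMS 41 (2005), 37--72.

\end{thebibliography}

\end{document}
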